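\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\N}{\mathbb N}
\newcommand{\Tan}{\mathrm{Tan}}
\DeclareMathOperator{\dir}{dir}

\title{On rectifiable measures in Carnot groups:\\ a short proof of the existence of density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
Antonelli and Merlo proved that a $\mathscr P_h$-rectifiable measure with complemented tangents on a Carnot group has positive and finite $h$-density almost everywhere, and that its blow-ups converge. In this paper we give a short, self-contained proof of their theorem, for an arbitrary homogeneous distance.

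First, we cut the measure into pieces whose secant directions are close to a complemented subgroup. Second, we estimate the projection of each piece twice: from below with balls on which the density ratio is small, and from above with balls on which it is large. The two estimates leave no room for a gap between the lower and the upper density. No differentiation theorem is used.

\section{Introduction}

A $k$-rectifiable measure on $\mathbb R^n$ has positive and finite $k$-density almost everywhere, and its rectifiability can be recognized from its blow-ups, see \cite[Theorem 16.7]{Mattila}. Together, these facts say something about blow-ups alone. Suppose that at almost every point the lower and upper densities are positive and finite, and that all the blow-ups are multiples of the Hausdorff measure on one $k$-plane. Then, almost everywhere, the multiple does not depend on the sequence of scales.

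The usual proof goes through Lipschitz graphs and the area formula. It does not carry over to Carnot groups, where the projection associated with a splitting need not be Lipschitz. Antonelli and Merlo \cite{AM1} showed that the conclusion nevertheless holds when the tangent subgroups are complemented. Our purpose is to reach their result by an elementary argument.

\subsection{$\mathscr P$-rectifiable measures}

Let $\G$ be a Carnot group with a homogeneous left-invariant distance $d$. A homogeneous subgroup $\V$ is \emph{complemented} if $\G=\V\cdot\LL$ and $\V\cap\LL=\{0\}$ for some homogeneous subgroup $\LL$. We then call $(\V,\LL)$ a \emph{splitting}, and an \emph{$h$-splitting} if $\V$ has Hausdorff dimension $h$. The following notion comes from \cite{Merlo,AM1}. The notation is recalled in Section~\ref{sec:prel}.

\begin{definition}[$\mathscr P_h^c$-rectifiable measures]\label{def:P}
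Let $h$ be a positive integer. A Radon measure $\phi$ on $\G$ is \emph{$\mathscr P_h$-rectifiable with complemented tangents}, or \emph{$\mathscr P_h^c$-rectifiable}, if $\phi$-almost every $x$ satisfies
\begin{itemize}
\item[(i)] $0<\Theta^h_*(\phi,x)\le\Theta^{h,*}(\phi,x)<\infty$;
\item[(ii)] there is a complemented homogeneous subgroup $\V(x)$ of Hausdorff dimension $h$ such that every element of $\Tan_h(\phi,x)$ is a multiple of $\mathcal S^h\llcorner\V(x)$.
\end{itemize}
\end{definition}

\subsection{Results}

We prove the main theorem of \cite{AM1} in full.

\begin{theorem}[Existence of the density, {\cite[Theorem 1.3]{AM1}}]\label{thm:main}
Let $\phi$ be a $\mathscr P_h^c$-rectifiable measure on $(\G,d)$. For $\phi$-almost every $x$ the limit
\[
\Theta^h(\phi,x):=\lim_{r\to0}\frac{\phi(B(x,r))}{r^h}
\]
exists and belongs to $(0,\infty)$, and
\[
r^{-h}T_{x,r}\phi\rightharpoonup\Theta^h(\phi,x)\,\mathcal C^h\llcorner\V(x)\qquad\text{as }r\to0.
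\]
\end{theorem}

Results of this kind were obtained earlier in Heisenberg groups \cite{MSSC}, for horizontal tangents \cite{IMM}, and for intrinsic $C^1$ submanifolds \cite{JNGV}. The closest works are \cite{AM1} and its sequel \cite{AM2}, which we discuss in Section~\ref{sec:comp}.

Here is the idea. Fix $\tau>1$ and an $h$-splitting $(\V,\LL)$. Let $P$ be the projection onto $\V$ along $\LL$, and let $m$ be the normalized Haar measure of $\V$. Suppose that the secant directions of a set $A$ are close enough to $\V$. Then, for a Vitali family of balls $B(x_i,r_i)$ centered on $A$, the sum $\sum_i r_i^h$ is essentially equal to $m(P(A))$, up to a factor $\tau^h$, \emph{however the balls were chosen}. If $\Theta^h_*<a$ and $\Theta^{h,*}>b$ on $A$, we can choose all the balls with density ratio below $a$, or all with density ratio above $b$. The two choices give
\[
\phi(A)\le a\tau^h\,m(P(A))\qquad\text{and}\qquad b\,m(P(A))\le\tau^h\phi(A).
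\]
When $a\tau^{2h}<b$, this forces $\phi(A)=0$.

Playing two Vitali families against each other is an old device. It gives the standard proof that monotone functions are differentiable almost everywhere, see \cite[Chapter 5]{Royden}. It is also behind the relation between densities, packing measures and centered Hausdorff measures, see \cite{SRT,Edgar}. What makes it work here is Lemma~\ref{lem:shadow}, which controls the projections of both coverings and packings with a constant arbitrarily close to $1$.

\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups}

We refer to \cite{LD} for the basic theory. We denote by $0$ the identity of $\G$ and by $\delta_r$ the dilations, and we set $\|x\|:=d(0,x)$. Thus
\[
d(x,y)=\|x^{-1}y\|,\qquad\|\delta_rx\|=r\|x\|,\qquad\|x^{-1}\|=\|x\|,\qquad\|xy\|\le\|x\|+\|y\|.
\]
The distance induces the manifold topology. The closed balls $B(x,r)$ and the unit sphere $\Sigma:=\{z:\|z\|=1\}$ are compact.

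A \emph{homogeneous subgroup} $\V$ is a Lie subgroup invariant under dilations. In exponential coordinates it is a linear subspace. Its Lebesgue measure is both left- and right-invariant, and $\delta_r$ multiplies it by $r^h$, where $h$ is the Hausdorff dimension of $\V$. We regard this Haar measure as a measure $m_\V$ on $\G$, normalized so that
\begin{equation}\label{eq:haar}
m_\V(B(v,r))=r^h\qquad\text{for all }v\in\V,\ r>0.
\end{equation}
The restriction $\mathcal S^h\llcorner\V$ of the spherical Hausdorff measure is also a Haar measure of $\V$, hence a multiple of $m_\V$. The \emph{centered Hausdorff measure} is the Borel measure $\mathcal C^h(E):=\sup_{F\subseteq E}\mathcal C^h_0(F)$, where
\[
\mathcal C^h_0(F):=\sup_{\varepsilon>0}\,\inf\Big\{\sum_ir_i^h:F\subseteq\bigcup_iB(x_i,r_i),\ x_i\in F,\ r_i\le\varepsilon\Big\}.
\]

\subsection{Densities and tangents of Radon measures}

We extend every Radon measure $\mu$ to arbitrary sets by
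\[
\mu(A):=\inf\{\mu(U):U\supseteq A\text{ open}\}.
\]
The extension is monotone and countably subadditive. For this reason no question of measurability will arise.

Weak convergence $\nu_n\rightharpoonup\nu$ is tested against $C_c(\G)$. A sequence of Radon measures that is bounded on each compact set has a weakly convergent subsequence. If $\nu_n\rightharpoonup\nu$ and $K$ is compact, then $\limsup_n\nu_n(K)\le\nu(K)$, and $\nu_n(K)\to\nu(K)$ if $\nu(\partial K)=0$. See \cite[Section 1.4]{AFP}.

The densities $\Theta^h_*(\phi,x)$ and $\Theta^{h,*}(\phi,x)$ are the lower and upper limits of $r^{-h}\phi(B(x,r))$ as $r\to0$. We set $T_{x,r}\phi(E):=\phi(x\,\delta_r(E))$, and $\Tan_h(\phi,x)$ is the set of weak limits of $r_n^{-h}T_{x,r_n}\phi$ along sequences $r_n\to0$. If $\Theta^{h,*}(\phi,x)<\infty$, every such sequence has a convergent subsequence, because $T_{x,r}\phi(B(0,R))=\phi(B(x,rR))$. Finally, every point satisfying Definition~\ref{def:P}(i) belongs to one of the sets
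\[
E_k:=\{x\in\G:r^h/k\le\phi(B(x,r))\le kr^h\text{ for all }0<r<1/k\},\qquad k\in\N.
\]

\subsection{A covering lemma}

We use the classical greedy selection from the proof of Vitali's theorem, cf.\ \cite[2.8.4--2.8.6]{Federer}. Since $d$ need not be geodesic, we ask for slightly more than disjointness of the balls. Two pairs $(x,r)$ and $(y,s)$ are \emph{separated} if $d(x,y)>r+s$.

\begin{lemma}\label{lem:cover}
Let $A\subseteq\G$ be bounded, and let $\mathscr F\subseteq A\times(0,1]$ contain, for each $x\in A$, pairs $(x,r)$ with $r$ arbitrarily small. Then there is a finite or infinite sequence of pairwise separated pairs $(x_i,r_i)\in\mathscr F$ such that
\begin{equation}\label{eq:cover}
A\subseteq\bigcup_{i\le n}B(x_i,r_i)\cup\bigcup_{i>n}B(x_i,3r_i)\qquad\text{for every }n\in\N.
\end{equation}
\end{lemma}

\begin{proof}
At step $i$, let $\mathscr F_i$ be the set of pairs in $\mathscr F$ separated from all those already chosen. If $\mathscr F_i$ is empty, stop. Otherwise choose $(x_i,r_i)\in\mathscr F_i$ so that $r<2r_i$ for all $(x,r)\in\mathscr F_i$. If the process never stops, then $r_i\to0$, because $A$ is totally bounded. In either case, no pair in $\mathscr F$ is separated from all the chosen pairs.

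Let $x\in A\setminus\bigcup_{i\le n}B(x_i,r_i)$. Pick $(x,r)\in\mathscr F$ with $r$ so small that it is separated from the pairs of index at most $n$. Let $i>n$ be the first index with $d(x,x_i)\le r+r_i$. Then $(x,r)\in\mathscr F_i$, so $r<2r_i$ and $x\in B(x_i,3r_i)$.
\end{proof}

A first application identifies the measure that appears in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:centered}
If $\V$ is a homogeneous subgroup of Hausdorff dimension $h$, then $\mathcal C^h\llcorner\V=m_\V$.
\end{lemma}

\begin{proof}
It suffices to show that $\mathcal C_0^h(F)=m_\V(F)$ for every bounded $F\subseteq\V$. The inequality $\ge$ follows from \eqref{eq:haar} and subadditivity. Conversely, fix $\varepsilon\in(0,1)$ and a bounded open set $U\supseteq F$. Apply Lemma~\ref{lem:cover} to the pairs with $x\in F$, $3r\le\varepsilon$ and $B(x,r)\subseteq U$. The chosen balls are disjoint, so $\sum_ir_i^h\le m_\V(U)<\infty$. The coverings \eqref{eq:cover} are admissible in the definition of $\mathcal C^h_0(F)$, and their sums tend to $\sum_ir_i^h$ as $n\to\infty$. Hence $\mathcal C_0^h(F)\le m_\V(U)$, and we take the infimum over $U$.
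\end{proof}

\subsection{Projections and cones over complemented subgroups}\label{sub:cones}

\textbf{In this subsection $(\V,\LL)$ is a fixed $h$-splitting and $m:=m_\V$.} Each point of $\G$ is uniquely a product $vl$ with $v\in\V$ and $l\in\LL$, and we set $P(vl):=v$. The map $P$ commutes with dilations, and $P(x)=P(y)$ if and only if $x\LL=y\LL$.

The next fact is known, see \cite[Lemma 2.20]{FS}. We deduce it from Weil's classical theorem: \emph{if a locally compact group $G$ and a closed subgroup $H$ are both unimodular, then $G/H$ carries a nonzero $G$-invariant Radon measure} \cite[Section 2.6]{Folland}.

\begin{lemma}\label{lem:proj}
The map $P$ is continuous, and $m(P(xE))=m(E)$ for all $x\in\G$ and all Borel sets $E\subseteq\V$.
\end{lemma}

\begin{proof}
The function $\|vl\|$ has a positive minimum $c$ on the compact set $\{(v,l)\in\V\times\LL:\|v\|+\|l\|=1\}$. By homogeneity, $\|vl\|\ge c(\|v\|+\|l\|)$ on $\V\times\LL$. So the continuous bijection $(v,l)\mapsto vl$ is proper, hence a homeomorphism, and $P$ is continuous.

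It follows that $v\mapsto v\LL$ is a homeomorphism from $\V$ to $\G/\LL$. Under it, $x\in\G$ acts on $\V$ by $v\mapsto P(xv)$. Weil's theorem gives a nonzero Radon measure on $\V$ invariant under all these maps. They include the left translations of $\V$, so this measure is a positive multiple of $m$.
\end{proof}

For $x\in\G$ and $r>0$, we project the flat disk of center $x$ and radius $r$:
\[
D(x,r):=P\big(x\cdot(\V\cap B(0,r))\big).
\]
By Lemma~\ref{lem:proj} and \eqref{eq:haar},
\begin{equation}\label{eq:D}
D(x,r)\text{ is compact},\qquad D(x,r)\subseteq P(B(x,r)),\qquad m(D(x,r))=r^h.
\end{equation}

We define our cones by the two inequalities that we shall need.

\begin{definition}[Cone of directions]
For $\tau>1$, let $\Omega_\tau=\Omega_\tau(\V,\LL)$ be the set of those $z\in\Sigma$ such that
\[
\|P(z)\|<\tau\qquad\text{and}\qquad\tau\big(\|v\|+\|P(zv)\|\big)>1\quad\text{for all }v\in\V.
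\]
For $x\ne y$ put $\dir(x,y):=\delta_{1/d(x,y)}(x^{-1}y)\in\Sigma$. We call $A\subseteq\G$ an \emph{$\Omega_\tau$-set} if $\dir(x,y)\in\Omega_\tau$ for all distinct $x,y\in A$.
\end{definition}

\begin{lemma}\label{lem:open}
The set $\Omega_\tau$ is open in $\Sigma$ and contains $\V\cap\Sigma$.
\end{lemma}

\begin{proof}
The second inequality is automatic when $\|v\|\ge1$, so it only has to be tested on the compact set $\V\cap B(0,1)$. Openness then follows from the continuity of $P$. If $z\in\V\cap\Sigma$ and $v\in\V$, then $\|P(z)\|=1$ and $\|v\|+\|P(zv)\|=\|v\|+\|zv\|\ge\|z\|=1$.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $A$ be an $\Omega_\tau$-set, let $x,y\in A$, and let $r,s>0$.
\begin{itemize}
\item[(a)] If $d(x,y)\le r$, then $P(y)\in D(x,\tau r)$.
\item[(b)] If $d(x,y)>r+s$, then $D(x,r/\tau)\cap D(y,s/\tau)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z:=x^{-1}y$. Dilating the inequalities that define $\Omega_\tau$, we get
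\[
\|P(z)\|\le\tau\|z\|\qquad\text{and}\qquad\|z\|\le\tau\big(\|v\|+\|P(zv)\|\big)\quad\text{for all }v\in\V.
\]
Both are trivial if $z=0$.

(a) Since $y\LL=xP(z)\LL$, we have $P(y)=P(xP(z))$, and $\|P(z)\|\le\tau r$.

(b) Suppose that $P(xw)=P(yv)$ for some $w,v\in\V$ with $\|w\|\le r/\tau$ and $\|v\|\le s/\tau$. Then $w\LL=zv\LL$, that is, $w=P(zv)$. Hence $d(x,y)=\|z\|\le\tau(\|v\|+\|w\|)\le r+s$.
\end{proof}

\section{Structure of $\mathscr P_h^c$-rectifiable measures}\label{sec:structure}

\textbf{In this section $\phi$ is a $\mathscr P_h^c$-rectifiable measure.} We cover $\phi$-almost all of $\G$ by $\Omega_\tau$-sets. This is a form of the cone decomposition of \cite[Section 3]{AM1}. The first step is the standard observation that a lower mass bound forces the secant directions towards the tangent.

\begin{lemma}\label{lem:dir}
Let $x\in E_k$ satisfy Definition~\ref{def:P}(ii), and let $O$ be an open subset of $\Sigma$ containing $\V(x)\cap\Sigma$. Then there is $j\in\N$ such that
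\begin{equation}\label{eq:dir}
\dir(x,y)\in O\qquad\text{for all }y\in E_k\text{ with }0<d(x,y)\le1/j.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $y_n\in E_k\setminus\{x\}$ with $r_n:=d(x,y_n)\to0$ and $z_n:=\dir(x,y_n)\notin O$. Along a subsequence, $z_n\to z\in\Sigma\setminus O$ and $\nu_n:=r_n^{-h}T_{x,r_n}\phi\rightharpoonup\nu\in\Tan_h(\phi,x)$. Since $z\notin\V(x)$, there is $t>0$ such that $B(z,2t)$ misses $\V(x)$, and so $\nu(B(z,2t))=0$. But for large $n$
\[
\nu_n(B(z,2t))\ge\nu_n(B(z_n,t))=r_n^{-h}\phi(B(y_n,tr_n))\ge t^h/k.
\]
Hence $\nu(B(z,2t))\ge t^h/k$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:pieces}
For every $\tau>1$, $\phi$-almost all of $\G$ is covered by countably many bounded sets, each of which lies in some $E_k$ and is an $\Omega_\tau(\V,\LL)$-set for some $h$-splitting $(\V,\LL)$.
\end{proposition}

\begin{proof}
Fix a countable base for the topology of $\Sigma$. Let $\mathscr O$ be the countable family of those finite unions of basic open sets that are contained in $\Omega_\tau(\V,\LL)$ for some $h$-splitting $(\V,\LL)$. For $O\in\mathscr O$ and $j,k\in\N$, let $X(O,j,k)$ be the set of points $x\in E_k$ satisfying \eqref{eq:dir}.

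Let $x$ satisfy both conditions in Definition~\ref{def:P}. By Lemma~\ref{lem:open}, the compact set $\V(x)\cap\Sigma$ is contained in some $O\in\mathscr O$. By Lemma~\ref{lem:dir}, $x\in X(O,j,k)$ for some $j$ and $k$. So these sets cover $\phi$-almost all of $\G$. Now cut each $X(O,j,k)$ into countably many pieces of diameter at most $1/j$. By \eqref{eq:dir}, any two distinct points $x,y$ of the same piece satisfy $\dir(x,y)\in O$.
\end{proof}

\section{Bounds for the densities on $\Omega_\tau$-sets}\label{sec:density}

\textbf{We keep the measure $\phi$ of Section~\ref{sec:structure}.} We first prove the two estimates announced in the introduction, and then deduce Theorem~\ref{thm:main}.

\begin{proposition}[Two estimates for the projection]\label{prop:two}
Let $(\V,\LL)$ be an $h$-splitting, with $P$ and $m$ as in Section~\ref{sub:cones}. Let $A\subseteq E_k$ be a bounded $\Omega_\tau(\V,\LL)$-set, and let $a,b>0$.
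\begin{itemize}
\item[(i)] If $\Theta^h_*(\phi,x)<a$ for all $x\in A$, then $\phi(A)\le a\tau^h\,m(P(A))$.
\item[(ii)] If $\Theta^{h,*}(\phi,x)>b$ for all $x\in A$, then $b\,m(P(A))\le\tau^h\phi(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $W\supseteq P(A)$ be a bounded open set. Then $P^{-1}(W)$ is an open set containing $A$, so we can apply Lemma~\ref{lem:cover} to the pairs with
\[
x\in A,\qquad 3r<1/k,\qquad B(x,r)\subseteq P^{-1}(W),\qquad\phi(B(x,r))<ar^h.
\]
The sets $D(x_i,r_i/\tau)$ are disjoint by Lemma~\ref{lem:shadow}(b). By \eqref{eq:D} they lie in $W$ and have measure $(r_i/\tau)^h$. Therefore
\[
\sum_ir_i^h\le\tau^hm(W)<\infty.
\]
By \eqref{eq:cover} and the upper bound in the definition of $E_k$,
\[
\phi(A)\le a\sum_{i\le n}r_i^h+3^hk\sum_{i>n}r_i^h.
\]
Letting $n\to\infty$ gives $\phi(A)\le a\tau^hm(W)$. Take the infimum over $W$.

(ii) Let $U\supseteq A$ be a bounded open set, and apply Lemma~\ref{lem:cover} to the pairs with
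\[
x\in A,\qquad r\le1,\qquad B(x,r)\subseteq U,\qquad\phi(B(x,r))>br^h.
\]
The chosen balls are disjoint, so
\[
b\sum_ir_i^h\le\phi(U)<\infty.
\]
By \eqref{eq:cover} and Lemma~\ref{lem:shadow}(a), the set $P(A)$ is covered by the sets $D(x_i,\tau r_i)$ with $i\le n$ and $D(x_i,3\tau r_i)$ with $i>n$. Hence
\[
m(P(A))\le\tau^h\sum_{i\le n}r_i^h+(3\tau)^h\sum_{i>n}r_i^h.
\]
Letting $n\to\infty$ gives $b\,m(P(A))\le\tau^h\phi(U)$. Take the infimum over $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix rational numbers $0<a<b$, and put
\[
Z:=\{x\in\G:\Theta^h_*(\phi,x)<a\text{ and }\Theta^{h,*}(\phi,x)>b\}.
\]
Choose $\tau>1$ with $a\tau^{2h}<b$. Let $A$ be the intersection of $Z$ with one of the sets given by Proposition~\ref{prop:pieces}. Both parts of Proposition~\ref{prop:two} apply to $A$, and so
\[
b\,\phi(A)\le ab\,\tau^hm(P(A))\le a\tau^{2h}\phi(A).
\]
Since $\phi(A)<\infty$, we get $\phi(A)=0$. Thus $\phi(Z)=0$. Taking the union over $a$ and $b$, we see that $\Theta^h(\phi,x)$ exists almost everywhere. It is positive and finite by Definition~\ref{def:P}(i).

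Now fix a point $x$ at which the density exists and both conditions in Definition~\ref{def:P} hold. Every sequence $r_n\to0$ has a subsequence along which $r_n^{-h}T_{x,r_n}\phi\rightharpoonup\lambda m_{\V(x)}$ for some $\lambda\ge0$. By \eqref{eq:haar}, $m_{\V(x)}(\Sigma)=\lim_{t\uparrow1}(1-t^h)=0$. So, along that subsequence,
\[
\lambda=\lambda m_{\V(x)}(B(0,1))=\lim_nr_n^{-h}\phi(B(x,r_n))=\Theta^h(\phi,x).
\]
The limit does not depend on the sequence, and therefore $r^{-h}T_{x,r}\phi\rightharpoonup\Theta^h(\phi,x)\,m_{\V(x)}$ as $r\to0$. By Lemma~\ref{lem:centered}, $m_{\V(x)}=\mathcal C^h\llcorner\V(x)$.
\end{proof}

\begin{remark}
In the proof that the density exists, Definition~\ref{def:P}(ii) was used only in Lemma~\ref{lem:dir}, and only to know that the tangent measures vanish outside $\V(x)$. The density therefore exists almost everywhere under this weaker hypothesis together with Definition~\ref{def:P}(i).
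\end{remark}

\section{Comparison with earlier proofs}\label{sec:comp}

From \cite{AM1} we have kept the general plan: reduce to sets with a narrow cone property, and compare the measure with the Haar measure of $\V$ through the projection. The sets $E_k$ and Lemmas~\ref{lem:centered} and~\ref{lem:proj} also have counterparts there. Lemma~\ref{lem:shadow}(a) corresponds to \cite[Lemma 2.18]{AM1}.

The difference lies in how the comparison is made. In \cite[Proposition 4.3]{AM1}, the projections of two balls are shown to be disjoint when their radii are a small fraction of the distance between the centers. This leads to a lower bound for projections with a non-sharp constant \cite[Proposition 4.6]{AM1}, and then to the mutual absolute continuity of two measures \cite[Proposition 4.7]{AM1}. The sharp constant is recovered by differentiating along two Vitali relations made of projected sets \cite[Propositions 4.9--4.11]{AM1}.

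Lemma~\ref{lem:shadow}(b) projects flat disks instead of balls, and so loses only the factor $\tau$. The packing estimate is then sharp enough by itself, and all the later steps can be dropped. We also work directly with $\phi$, without passing to Hausdorff measure on the pieces. The countable base of $\Sigma$ replaces the study of the Grassmannian.

The sequel \cite{AM2} uses a covering argument in narrow cones to show that $\mathcal C^h$ has density one on intrinsically differentiable graphs with complemented tangents. That argument is close in spirit to ours. To apply it to a $\mathscr P_h^c$-rectifiable measure, one first needs the decomposition into such graphs, which \cite{AM2} takes from \cite{AM1}. The present proof neither uses nor reproves that decomposition.

\end{document}
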